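\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Concavity and the SRB entropy]{Continuity of the SRB Entropy of Convex Projective Structures via Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foulon and Kim proved that the entropy of the Sinai-Ruelle-Bowen measure is continuous on the space of strictly convex projective structures on a closed manifold. We give a short proof which needs no perturbation theory of Anosov flows. It rests on the fact that a positive concave function on a convex domain cannot vary much on a compact subset.
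\end{abstract}
\maketitle

\section{Introduction}

A real projective structure on a closed connected $n$-manifold $M$ is a geometric structure modelled on $(\mathrm{PGL}(n+1,\R),\mathbb{RP}^n)$. It is encoded by a developing map $D:\widetilde M\to\mathbb{RP}^n$ and a holonomy representation $\rho$ of $\pi_1(M)$. The structure is \emph{strictly convex} if $D$ is a diffeomorphism onto a domain $\Omega$ which is bounded and strictly convex in some affine chart $\R^n$. Then $M=\Omega/\Gamma$ with $\Gamma=\rho(\pi_1(M))$. We write $\mathcal P_n(M)$ for the deformation space of these structures. For $n\ge2$ their holonomies fill out components of the character variety \cite{Ko,CG,B3}.

The Hilbert metric of $\Omega$ defines a geodesic flow on $HM=(TM\setminus\{0\})/\R^*_+$. Benoist \cite{B1} showed that this flow is Anosov, and that it preserves a volume only when the structure is hyperbolic. The substitute for the Liouville measure is the Sinai-Ruelle-Bowen (SRB) measure. By work of Crampon \cite{Cr}, its Lyapunov exponents describe the shape of $\partial\Omega$ at almost every point. We give a new proof of the following theorem about its entropy $h_{SRB}$.

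\begin{theorem}[Foulon--Kim \cite{FK}]\label{main}
For every closed $n$-manifold $M$, the function $h_{SRB}$ is continuous on $\mathcal P_n(M)$.
\end{theorem}

The flow is in general only $C^{1+\alpha}$. Foulon and Kim make it smooth by a time change, apply two theorems of Contreras \cite{Co} on the differentiability of entropy and of equilibrium states, and return to the original flow by results of Parry and Abramov. More recently \cite{FK2} they described the SRB measure by thermodynamic formalism, and remarked that this description could lead to a proof independent of \cite{Co}.

The proof given here uses neither \cite{Co} nor that description, but one explicit inequality. Label a direction at $x\in\Omega$ by the pair $(\xi,x)$, where $\xi\in\partial\Omega$ is the point from which it comes. Functions on $HM$ then become $\Gamma$-invariant functions on $\partial\Omega\times\Omega$. By a \emph{fundamental domain} we mean a relatively compact Borel set whose translates form a partition. The symbols $\diam$ and $\dist$, the measure $dx$ and the volume $|\Delta|$ are Euclidean.

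\begin{theorem}\label{bound}
Let $n\geq2$, let $\mu$ be the SRB measure of $M=\Omega/\Gamma$, let $\Delta\subset\Omega$ be a fundamental domain, and put $\kappa=\diam\Omega/\dist(\Delta,\partial\Omega)$. There is a probability measure $\nu$ on $\partial\Omega$ such that, for every continuous $G\ge0$ on $HM$,
$$\int G\,d\mu\le\frac{\kappa^{n+1}}{|\Delta|}\int_{\partial\Omega}\int_\Delta G(\xi,x)\,dx\,d\nu(\xi).$$
\end{theorem}

The constant involves no expansion rate and no H\"older norm, and it stays bounded under small deformations. Theorem \ref{main} follows by taking for $G$ the error in a Birkhoff average. The same argument gives the following, which is also implicit in \cite{FK}.

\begin{corollary}\label{weak}
The SRB measure on $HM$ depends weak-$*$ continuously on $(D,\rho)$.
\end{corollary}

\subsection*{Remarks}
\begin{itemize}
\item Apart from textbook facts, we use only Theorems \ref{benoist} and \ref{srb} below. Each concerns a single structure, and the second serves to define the SRB measure.
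\item The idea of averaging the volume of an unstable leaf and bounding the resulting densities is classical; see Pesin and Sinai \cite{PS}. So is the use of uniform density bounds to prove stability \cite[Chapter 11]{BDV}, \cite{ACF}. There the bounds come from distortion estimates along orbits, which need uniform hyperbolicity and regularity constants. Our contribution is to obtain them from concavity instead. The limit $s\to0$ that produces $\nu$ is modelled on Patterson's construction \cite{Pa}.
\item Another general route to stability goes through robust expansiveness and upper semicontinuity of entropy; see Araujo \cite{Ar} for $C^2$ flows. We need neither property.
\end{itemize}

\section{Preliminaries}

For $n=1$ the flow consists of two periodic orbits and $h_{SRB}=0$. From now on $n\ge2$.

\subsection{Projective structure}

For $(\xi,x)\in H\Omega=\partial\Omega\times\Omega$, let $\zeta\in\partial\Omega$ be the other end of the chord from $\xi$ through $x$. Define $r\in(0,1)$ and $\tau\in\R$ by
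\begin{equation}\label{coord}
x=\xi+r(\zeta-\xi),\qquad e^{2\tau}=\frac r{1-r}.
\end{equation}
By definition, $\tau$ is the Hilbert arclength on the chord. Thus the geodesic flow $\phi^t$ fixes $\xi$ and $\zeta$ and replaces $\tau$ by $\tau+t$. It commutes with the diagonal action of $\Gamma$. The Hilbert norm of a vector $v$ at $x$ parallel to the chord is
$$F(x,v)=\frac{|v|}2\Big(\frac1{|x-\xi|}+\frac1{|x-\zeta|}\Big).$$
Let $b(x)=\frac1n\int_{S^{n-1}}F(x,u)^{-n}du$ be the Euclidean volume of its unit ball. The Hilbert volume $dx/b(x)$ is $\Gamma$-invariant.

\begin{theorem}[Vey \cite{Vey}, Benoist \cite{B1}]\label{benoist}
Let $\Omega/\Gamma$ be a closed strictly convex projective manifold. Then $\Gamma$ acts irreducibly on $\R^{n+1}$, the boundary $\partial\Omega$ is $C^{1+\alpha}$ for some $\alpha>0$, and $\phi^t$ is a transitive $C^{1+\alpha}$ Anosov flow on $HM$. Its weak unstable leaves lift to the sets $\{\xi\}\times\Omega$. Two orbits with the same endpoint $\zeta$ are forward asymptotic after a shift of time.
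\end{theorem}

Fix $\xi$. The function $r(x)=\inf\{\lambda>0: x-\xi\in\lambda(\Omega-\xi)\}$ is the gauge of a convex set, so $1-r$ is positive and concave on $\Omega$. Moreover $(r,\zeta)\in(0,1)\times(\partial\Omega\setminus\{\xi\})$ are polar coordinates on $\Omega$, in which
\begin{equation}\label{polar}
dx=r^{n-1}\,dr\,d\sigma_\xi(\zeta)=2r^n(1-r)\,d\tau\,d\sigma_\xi(\zeta).
\end{equation}
Here $\sigma_\xi$ is the area measure of $\partial\Omega$, weighted by the distance from $\xi$ to the tangent hyperplane at $\zeta$.

\subsection{Lyapunov exponents and the SRB measure}

Let $\chi^+$ be the sum of the positive Lyapunov exponents of $\phi^t$, counted with multiplicity.

\begin{theorem}[Sinai, Ruelle, Bowen]\label{srb}
There is a unique $\phi^t$-invariant probability measure $\mu$ on $HM$ whose entropy equals $\int\chi^+d\mu$. Lebesgue almost every $w\in HM$ is \emph{generic}, meaning that
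$$\lim_{T\to\infty}\frac1T\int_0^Tf(\phi^tw)\,dt=\int f\,d\mu\qquad\text{for all }f\in C(HM).$$
\end{theorem}

This $\mu$ is the SRB measure, and $h_{SRB}$ is its entropy. The theorem holds for all transitive $C^{1+\alpha}$ Anosov flows. See \cite{BR}, where it is stated in class $C^2$, and \cite{Cr}, \cite[\S1.6]{FK2} for the present setting.

\subsection{The case of the Hilbert geodesic flow}

We now read both parts of Theorem \ref{srb} in the coordinates \eqref{coord}. The first lemma is a volume version of Crampon's computation of the growth of unstable vectors \cite{Cr}.

\begin{lemma}\label{jac}
Put $\Phi=\log\big(r^n(1-r)/b(x)\big)$ and $J=\Phi\circ\phi^1-\Phi$. Then $J$ is $\Gamma$-invariant and $h_{SRB}=\int J\,d\mu$.
\end{lemma}

\begin{proof}
By \eqref{polar}, the Hilbert volume on the leaf $\{\xi\}\times\Omega$ is $2e^\Phi d\tau\,d\sigma_\xi$. The flow preserves $d\tau\,d\sigma_\xi$. So $e^J$ is the Jacobian of $\phi^1$ along the weak unstable leaves with respect to the Hilbert volume, and in particular it is $\Gamma$-invariant. The Lyapunov exponents along these leaves are the positive ones and a zero. Hence $\int J\,d\mu=\int\chi^+d\mu$ by the theorems of Oseledets and Birkhoff.
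\end{proof}

\begin{lemma}\label{generic}
For almost every $\zeta\in\partial\Omega$, all orbits ending at $\zeta$ are generic. Hence, for \emph{every} $\xi\in\partial\Omega$, the point $(\xi,x)$ is generic for almost every $x\in\Omega$.
\end{lemma}

\begin{proof}
By Theorem \ref{benoist}, genericity depends only on $\zeta$. By Fubini's theorem there is a point of $\Omega$ at which almost every direction is generic. The radial projection from this point is a $C^1$ diffeomorphism $S^{n-1}\to\partial\Omega$, which gives the first claim. The second follows from \eqref{polar}.
\end{proof}

\subsection{Deformation of the structure}\label{deform}

Pairs $(D,\rho)$ are topologized as usual: $(D_k,\rho_k)\to(D,\rho)$ if $D_k\to D$ smoothly on compact sets and $\rho_k\to\rho$ pointwise. The space $\mathcal P_n(M)$ is the quotient by isotopies and projective maps, so continuity on it can be tested on such sequences. The map $(D,\rho)\mapsto\rho$ is continuous and open (see \cite{Go,Ko,B1}), so nothing changes if one uses the topology of the character variety.

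Fix a sequence of strictly convex structures $(D_k,\rho_k)\to(D,\rho)$. Objects attached to the limit carry the index $k=\infty$, or no index. The next statement is well known. We include a proof, whose use of irreducibility follows \cite{B3}.

\begin{proposition}\label{domains}
The sets $\overline{\Omega}_k$ converge to $\overline\Omega$ in the Hausdorff topology. There are a compact set $K\subset\Omega$ and fundamental domains $\Delta_k$ for $\Gamma_k$ such that $\Delta_k\subset K$ for large $k$ and $|\Delta_k|\to|\Delta|>0$.
\end{proposition}

\begin{proof}
Let $\Delta_k$ be the image under $D_k$ of a fixed fundamental domain in $\widetilde M$, and let $K\subset\Omega$ be a compact neighbourhood of $\overline\Delta$. The second claim follows from the $C^1$ convergence of $D_k$.

Let $C_k\subset\R^{n+1}$ be a closed convex cone over $\overline\Omega_k$, and let $C$ be the limit of any convergent subsequence. It is a nonzero closed convex cone contained in a half-space, and $\Gamma$ preserves it up to sign. By irreducibility, the invariant subspaces $C-C$ and $C\cap(-C)$ are $\R^{n+1}$ and $0$. So $C$ is a cone over the closure of a $\Gamma$-invariant properly convex domain $\Omega'$, and $\Omega\subset\Omega'$ because $D_k\to D$. In the Hilbert metric of $\Omega'$, the set $\Omega$ contains an $\varepsilon$-neighbourhood of $\overline\Delta$. By invariance it contains the $\varepsilon$-neighbourhood of $\Gamma\Delta=\Omega$. As $\Omega'$ is connected, $\Omega'=\Omega$.
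\end{proof}

After discarding finitely many $k$, the $\overline\Omega_k$ are therefore convex bodies in a single chart $\R^n$. By convexity $\partial\Omega_k\to\partial\Omega$, and we may assume that $\Delta_k\subset K\subset\Omega_k$ with $\dist(K,\partial\Omega_k)$ bounded away from $0$. Put
$$Z=\{(k,\xi):\xi\in\partial\Omega_k\}\subset(\mathbb N\cup\{\infty\})\times\R^n,$$
$$\mathcal H=\{(k,\xi,x)\in Z\times\R^n: x\in\Omega_k\}.$$
Then $Z$ is compact. A ray from an interior point of a convex body meets the boundary exactly once, so by this compactness the exit point depends continuously on the ray and on $k$. It follows that $\zeta$, $r$ and $b$ are continuous on $\mathcal H$. By \eqref{coord}, the geodesic flows combine into a continuous flow $\phi^t$ on $\mathcal H$. Hence the function $J$ of Lemma \ref{jac} is continuous on $\mathcal H$.

\section{Continuity of the SRB entropy and application}

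We begin with a single structure.

\begin{proof}[Proof of Theorem \ref{bound}]
Fix $\xi_0\in\partial\Omega$ and use the coordinates \eqref{coord} with $\xi=\xi_0$. For $0<s<1$ let
$$dm_s=c_s(1-r)^{s-1}dx,$$
where $c_s$ makes $m_s$ a probability measure on $\Omega$.

\smallskip
\emph{Step 1: $m_s$ approximates $\mu$.} By \eqref{polar}, $m_s$ is proportional to the product measure $r^n(1-r)^s\,d\tau\,d\sigma_{\xi_0}$. The weight $r^n(1-r)^s=r^{n+s}e^{-2s\tau}$ is at most $e^{2\tau}$ for $\tau<0$, and is within $(n+1)e^{-2\tau}$ of $e^{-2s\tau}$ for $\tau>0$. After normalization it therefore differs from $2se^{-2s\tau}\mathbf 1_{\tau>0}$ by $O(s)$ in $L^1(\R)$. Ces\`aro convergence of a bounded function implies Abel convergence. So, by Lemma \ref{generic}, the weighted average of $G$ along the chord from $\xi_0$ to $\zeta$ tends to $\int G\,d\mu$ as $s\to0$, for almost every $\zeta$. By dominated convergence,
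\begin{equation}\label{abel}
\lim_{s\to0}\int_\Omega G(\xi_0,x)\,dm_s(x)=\int G\,d\mu.
\end{equation}

\smallskip
\emph{Step 2: $m_s$ is evenly spread on each tile $\gamma\Delta$.} Every positive concave function $g$ on $\Omega$ satisfies the familiar Harnack inequality
\begin{equation}\label{harnack}
g(x)\le\kappa\,g(y)\qquad(x,y\in\Delta).
\end{equation}
Indeed, if the ray from $x$ through $y$ leaves $\Omega$ at $z$, then $g(y)\ge\frac{|y-z|}{|x-z|}\,g(x)$.

Write $\gamma\in\Gamma$ as $\gamma x=a(x)/\ell(x)$, where $a:\R^n\to\R^n$ and $\ell:\R^n\to\R$ are affine and $\ell>0$ on $\Omega$. The Jacobian of $\gamma$ is a constant multiple of $\ell^{-n-1}$. Hence the measure $A\mapsto m_s(\gamma A)$ has density
$$p_\gamma=\mathrm{const}\cdot q^{s-1}\,\ell^{-n-s},\qquad\text{where } q(x)=\ell(x)\big(1-r(\gamma x)\big).$$
The positive function $q$ is concave. To see this, let $z=\theta x+(1-\theta)y$ with $0\le\theta\le1$, and apply the concavity of $1-r$ to the convex combination
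$$\gamma z=\frac{\theta\,\ell(x)}{\ell(z)}\,\gamma x+\frac{(1-\theta)\,\ell(y)}{\ell(z)}\,\gamma y.$$
Thus \eqref{harnack} applies to both $q$ and $\ell$. Since $(1-s)+(n+s)=n+1$, we get $p_\gamma(x)\le\kappa^{n+1}p_\gamma(y)$ for $x,y\in\Delta$. Averaging over $y$ gives
\begin{equation}\label{tile}
p_\gamma(x)\le\frac{\kappa^{n+1}}{|\Delta|}\,m_s(\gamma\Delta)\qquad(x\in\Delta).
\end{equation}

\smallskip
\emph{Step 3: summing over the tiles.} Consider the probability measure $\nu_s=\sum_{\gamma\in\Gamma}m_s(\gamma\Delta)\,\delta_{\gamma^{-1}\xi_0}$ on $\partial\Omega$. By the $\Gamma$-invariance of $G$ and \eqref{tile},
\begin{align*}
\int_\Omega G(\xi_0,x)\,dm_s(x)&=\sum_{\gamma\in\Gamma}\int_\Delta G(\gamma^{-1}\xi_0,x)\,p_\gamma(x)\,dx\\
&\le\frac{\kappa^{n+1}}{|\Delta|}\int_{\partial\Omega}\int_\Delta G(\xi,x)\,dx\,d\nu_s(\xi).
\end{align*}
Let $\nu$ be a weak-$*$ limit of $\nu_s$ along a sequence $s\to0$. The inner integral is continuous in $\xi$, so the theorem follows from \eqref{abel}.
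\end{proof}

We return to the sequence of Section \ref{deform}, and write $\mu_k$ for its SRB measures.

\begin{proposition}\label{limit}
Let $f$ be a continuous function on $\mathcal H$ such that $f_k=f(k,\cdot,\cdot)$ is $\Gamma_k$-invariant for each $k\le\infty$. Then $\int f_k\,d\mu_k\to\int f_\infty\,d\mu$.
\end{proposition}

\begin{proof}
Put $I=\int f_\infty\,d\mu$ and
$$G_T=\Big|\frac1T\int_0^Tf\circ\phi^t\,dt-I\Big|,\qquad g_T(k,\xi)=\int_KG_T(k,\xi,x)\,dx.$$
These functions are continuous on $\mathcal H$ and on $Z$ respectively. Apply Theorem \ref{bound} to $\Delta_k\subset\Omega_k$, and regard the resulting $\nu_k$ as a probability measure on $\{k\}\times\partial\Omega_k\subset Z$. By Section \ref{deform}, the constants $\kappa_k^{n+1}/|\Delta_k|$ are bounded by some $B$. As $\mu_k$ is flow invariant and $\Delta_k\subset K$,
$$\Big|\int f_k\,d\mu_k-I\Big|\le\int G_T(k,\cdot,\cdot)\,d\mu_k\le B\int_Zg_T\,d\nu_k.$$
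Choose a subsequence along which the left side tends to its upper limit and $\nu_k$ converges weak-$*$. The limit $\nu'$ is carried by $\{\infty\}\times\partial\Omega$ and does not depend on $T$. For every $T>0$ we obtain
$$\limsup_{k\to\infty}\Big|\int f_k\,d\mu_k-I\Big|\le B\int_{\partial\Omega}\int_KG_T(\infty,\xi,x)\,dx\,d\nu'(\xi).$$
The integrand is at most $2\sup|f_\infty|$. By Lemma \ref{generic} it tends to $0$ as $T\to\infty$, for every $\xi$ and almost every $x$. So the right side tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f=J$ in Proposition \ref{limit}. By Lemma \ref{jac}, the SRB entropy of $(D_k,\rho_k)$ converges to that of $(D,\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weak}]
Lift a continuous function on $HM$ to $H\widetilde M$, and transport it by $D_k$ to a function $f_k$ on $H\Omega_k$. Since $D_k^{-1}\to D^{-1}$ in $C^1$ on compact subsets of $\Omega$, the $f_k$ form a continuous function on $\mathcal H$, and Proposition \ref{limit} applies.
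\end{proof}

\end{document}
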